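\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\def\cS{\mathcal{S}}
\def\cN{\mathcal{N}}
\def\cJ{\mathcal{J}}
\def\cC{\mathcal{C}}
\def\rd{\mathrm{d}}
\def\ri{\mathrm{i}}
\def\tr{\operatorname{tr}}
\def\I{\mathbf{1}}
\def\eps{\varepsilon}

\title[Orthogonality Catastrophe]{The Ground State Overlap of Large Fermi Gases: the Exact Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Anderson's formula for the orthogonality catastrophe of a Fermi gas in a large ball, for spherically symmetric potentials of finite range and of any sign and strength. We also show that the weight of the lowest absorption line has the exponent predicted by Nozi\`eres and De Dominicis, and we compare our results with the known upper bounds.
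\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A single impurity changes the ground state of a large Fermi gas completely. Anderson \cite{A1} discovered this in 1967. He placed a spherically symmetric scatterer at the center of a ball of radius $L$ and found that the overlap of the ground states with and without the scatterer decays at least like a power of $L$. Soon afterwards he argued \cite{A2} that the squared overlap behaves like $L^{-\zeta}$, where in three dimensions
\[
\zeta=\frac1{\pi^2}\sum_{l=0}^\infty(2l+1)\delta_l^2
\]
and the $\delta_l$ are the phase shifts at the Fermi energy. The same number enters the theory of X-ray absorption edges of Mahan \cite{M} and of Nozi\`eres and De Dominicis \cite{ND}. Physicists have rederived it in many ways; see Ohtaka and Tanabe \cite{OT} and Affleck and Ludwig \cite{AL}.

Proofs came much later. K\"uttler, Otte, and Spitzer \cite{KuOS} obtained upper and lower bounds in one dimension, with different exponents. Gebert, K\"uttler, and M\"uller \cite{GKM} proved a power law upper bound in every dimension for nonnegative potentials, which need not be symmetric. Together with Otte \cite{GKMO} they improved the exponent. For a symmetric potential their exponent is Anderson's, except that each $\delta_l$ is replaced by its distance from $\pi\mathbb Z$. Frank and Pushnitski \cite{FP} found the same quantity in a regularized problem in infinite volume. Exact exponents were obtained by Gebert \cite{G} for a point interaction, which is a rank one perturbation of the $s$-wave, and by Kn\"orr, Otte, and Spitzer \cite{KnOS} for a one-dimensional magnetic perturbation. To the best of our knowledge, Anderson's formula has remained unproved for ordinary potentials, even weak ones.

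There are two obstacles. An ordinary potential acts in all angular momentum channels, and the number of occupied channels grows with $L$. Moreover, once a phase shift exceeds $\pi/2$ in modulus, expanding the logarithm of the overlap in traces and passing to the limit term by term gives the wrong exponent.

For the first obstacle we use an idea from the theory of heavy atoms. In their proof of the Scott correction in the Furry picture, Handrek and Siedentop \cite{HS} cut the angular momenta in two, following Siedentop and Weikard \cite{SW}. Below the cut they compute exactly. Above it, Hardy's inequality in each channel shows that the spectral projections with and without the potential are so close that the errors can be summed. We do the same with the two Fermi projections.

Our low channels are not explicitly solvable, and there we meet the second obstacle. We factor the overlap into a product over eigenvalues, which extends Gebert's formula \cite{G}, and a convergent Fredholm determinant. The main point is that the limit of this determinant is not zero. We deduce this from the fact that the ground state of fermions on an interval has a fixed sign when the particles are ordered.

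\subsection{The Overlap}

Let $d\geq2$, and let $V$ be a real measurable function of $r=|x|$ such that, for some $Z,R>0$,
\begin{equation}\label{V}
|V(r)|\leq Z/r\quad(r\leq R),\qquad V(r)=0\quad(r>R).
\end{equation}
For $W=0$ or $W=V$ consider $-\Delta+W$ in the ball of radius $L>R$ with Dirichlet boundary condition. It is the direct sum over $l\geq0$ of $m_l$ copies of
\[
h^W=-\frac{\rd^2}{\rd r^2}+\frac{\nu^2-\frac14}{r^2}+W\quad\text{in }L^2(0,L),\qquad \nu=\nu_l:=l+\frac{d-2}2 .
\]
Here $m_l$ is the number of independent spherical harmonics of degree $l$, and we take the Friedrichs extension at the origin. The eigenvalues of $h^W$ are simple. Let $e^W_1,e^W_2,\dots$ be real normalized eigenfunctions, ordered by energy, and put
\[
S_\nu(n,L):=\big|\det\big(\langle e^0_i,e^V_j\rangle\big)_{i,j=1}^n\big|,\qquad S_\nu(0,L):=1 .
\]

Fix a Fermi momentum $k>0$. Let $n_l=n_l(k,L)$ be the number of eigenvalues of $h^0$ in channel $l$ that do not exceed $k^2$. The ground state $\Phi_L$ of $N=\sum_lm_ln_l$ free spinless fermions is the Slater determinant of the corresponding orbitals. The perturbed $N$-particle Hamiltonian conserves the particle number in each copy of each channel. Among the states with the same particle numbers as $\Phi_L$ it has a unique ground state $\Psi_L$, obtained by replacing each $e^0_i$ with $e^V_i$. We study
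\begin{equation}\label{overlap}
\cS_L(k):=|\langle\Phi_L,\Psi_L\rangle|^2=\prod_{l=0}^\infty S_{\nu_l}(n_l,L)^{2m_l}.
\end{equation}
This number is positive by \eqref{positive} below. So $\Psi_L$ is the lowest eigenstate of the perturbed gas that can be reached by switching on $V$ suddenly.

\subsection{Phase Shifts and Units}

We have set $\hbar=2m=1$. Define the Bessel phase $\theta=\theta_\nu$ by $\theta(0)=0$ and
\[
\mathsf s(x):=\sqrt{\tfrac{\pi x}2}\,J_\nu(x)=\frac{\sin\theta(x)}{\sqrt{\theta'(x)}},\qquad
\mathsf c(x):=-\sqrt{\tfrac{\pi x}2}\,Y_\nu(x)=\frac{\cos\theta(x)}{\sqrt{\theta'(x)}} .
\]
Let $u^W_z$ be the solution of the differential equation $h^Wu=zu$ with $u(r)\sim r^{\nu+1/2}$ at the origin. For $q>0$ and $r\geq R$,
\begin{equation}\label{phase}
u^W_{q^2}(r)=c^W(q)\,\frac{\sin\big(\theta(qr)+\delta^W(q)\big)}{\sqrt{\theta'(qr)}},\qquad c^W(q)\neq0 .
\end{equation}
We choose the branch of $\delta^W$ for which this solution has $\lfloor(\theta(qr)+\delta^W(q))/\pi\rfloor$ zeros in $(0,r]$. Equivalently, $\delta^{\kappa V}$ is continuous in $\kappa\in[0,1]$ and vanishes at $\kappa=0$. We write $\delta$ or $\delta_l$ for $\delta^V$. These phase shifts are \emph{not} reduced modulo $\pi$. Put
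\[
\zeta(k):=\frac1{\pi^2}\sum_{l=0}^\infty m_l\,\delta_l(k)^2 .
\]
The series converges by Lemma \ref{small}.

\subsection{Main Result}

\begin{theorem}[Anderson's formula]\label{main}
Let $d\geq2$ and assume \eqref{V}. There is a continuous function $\mathcal A:(0,\infty)\to(0,\infty)$ such that
\[
\cS_L(k)=\big(\mathcal A(k)+o(1)\big)\,L^{-\zeta(k)}\qquad(L\to\infty),
\]
locally uniformly in $k>0$.
\end{theorem}

The absolute ground state of the perturbed gas may distribute its particles over the channels differently from $\Phi_L$. It is then orthogonal to $\Phi_L$ by symmetry. Let $w_0$ and $w_1$ be the values of $\sup_l\delta_l(k)-\inf_l\delta_l(k)$ taken over even and over odd $l$, respectively.

\begin{corollary}\label{absolute}
The projection of $\Phi_L$ onto the ground state space of the perturbed $N$-particle Hamiltonian has squared norm $\cS_L(k)$ or $0$. The first case occurs for a set of radii $L$ of lower density at least $1-(w_0+w_1)/\pi$.
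\end{corollary}

In X-ray absorption a particle is added as the potential appears. Fix a normalized spherical harmonic $\mathcal Y$ of degree $l$. Let $\Psi_L^+$ arise from $\Psi_L$ by filling the orbital with radial part $e^V_{n_l+1}$ and angular part $\mathcal Y$. Let $a^*(f)$ create a particle in the orbital $r^{-(d-1)/2}f(r)\mathcal Y$.

\begin{theorem}[Edge exponent]\label{edge}
Under the same assumptions, for every $k>0$ there is a continuous function $g$ on $[0,\infty)$, real analytic and not identically zero on $(R,\infty)$, such that
\[
\lim_{L\to\infty}L^{1+\zeta(k)-2\delta_l(k)/\pi}\,|\langle\Psi_L^+,a^*(f)\Phi_L\rangle|^2=\Big(\int_0^\infty fg\,\rd r\Big)^2
\]
for all real $f\in L^2(0,\infty)$ of bounded support.
\end{theorem}

Standard facts on the radial equation are collected in Appendix \ref{PWA}.

\section{The Overlap in a Fixed Channel: The Shift from Free to Perturbed Eigenvalues}\label{fixed}

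This section and the next prove the following result.

\begin{proposition}\label{one}
Fix $\nu\geq0$ and $k>0$. If $L\to\infty$ and $\pi n/L\to k$, then
\[
L^{\delta(\pi n/L)^2/\pi^2}\,S_\nu(n,L)^2
\]
converges to a number $\mathcal A_\nu(k)\in(0,\infty)$.
\end{proposition}

We may assume $V\neq0$. We work along one sequence $(n,L)$. The limits below do not depend on it, since two sequences can be interlaced. Put $E:=k^2$.

The overlap is symmetric in the two potentials. We set $(W_0,W_1):=(0,V)$ if $\delta(k)\leq0$, and $(W_0,W_1):=(V,0)$ otherwise. Then
\[
\xi(x):=\frac{\delta^{W_0}(\sqrt x)-\delta^{W_1}(\sqrt x)}\pi\qquad\text{satisfies}\qquad\xi(E)\geq0 .
\]
Write $\phi_z:=u^{W_0}_z$ and $\psi_z:=u^{W_1}_z$. The eigenvalues $\lambda_i$ of $h^{W_0}$ are the zeros of $F(z):=\phi_z(L)$, and the eigenvalues $\mu_i$ of $h^{W_1}$ are the zeros of $G(z):=\psi_z(L)$. All of them are at least $-Z^2$. Let $z_*:=-Z^2-1$ and $I:=[z_*,E+1]$, and let $\cC$ be a circle about the origin that encloses $I$.

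Put $\cN(x):=(\theta(L\sqrt x)+\delta^{W_0}(\sqrt x))/\pi$. By \eqref{count}, positive eigenvalues satisfy
\begin{equation}\label{quant}
\cN(\lambda_i)=i,\qquad\cN(\mu_i)=i+\xi(\mu_i).
\end{equation}
By \eqref{theta} and Cauchy's estimates, $\cN(x)/L\to\sqrt x/\pi$ with all derivatives, locally uniformly in $x>0$. The number $\xi_L:=\xi(\mu_n)$ equals $\pm\delta(\pi n/L)/\pi+O(1/L)$. We may therefore use $\xi_L^2$ as the exponent in Proposition \ref{one}.

\subsection{Convergence of the Spectral Shift}

Define $X_L^\pm$ by
\[
X^-_L(z):=\prod_{i\leq n}\frac{z-\lambda_i}{z-\mu_i},\qquad \frac FG=X_L^-X_L^+ .
\]
Since $F$ and $G$ are entire of order at most $1/2$, Hadamard's theorem gives
\begin{equation}\label{Xplus}
X_L^+(z)=X_L^+(z_*)\prod_{j>n}\frac{(\lambda_j-z)(\mu_j-z_*)}{(\mu_j-z)(\lambda_j-z_*)} .
\end{equation}
For a set $J$ of indices put $\Xi_J:=\sum_{i\in J}(\I_{[\lambda_i,\infty)}-\I_{[\mu_i,\infty)})$. At each point all terms of this sum have the same sign.

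\begin{lemma}\label{shift}
The functions $\Xi_{\{i\leq n\}}$ and $\Xi_{\{i>n\}}$ are uniformly bounded and converge weak-$*$ in $L^\infty(\mathbb R)$. They are supported in $[-Z^2,E+o(1)]$ and $[E-o(1),\infty)$, respectively.

Moreover, $X_L^-$ converges locally uniformly on $\mathbb C\setminus[z_*,E]$ to a function $X^-$ without zeros and with $X^-(\infty)=1$. The function $X_L^+$ converges locally uniformly on $[z_*,E)$ to a positive function.
\end{lemma}

\begin{proof}
The full sum $\Xi_{\mathbb N}$ is the difference of the two eigenvalue counting functions. It is uniformly bounded by \eqref{count} and the remarks after it. For $x<0$ both counting functions increase with $L$ to finite limits. For $x>0$ we have $\Xi_{\mathbb N}=\lfloor\cN\rfloor-\lfloor\cN-\xi\rfloor$. This converges weak-$*$ to $\xi$, because the fractional parts of $\cN$ and $\cN-\xi$ both converge weak-$*$ to $1/2$. The first part now follows from $\lambda_n,\mu_n\to E$.

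For the second part we use
\begin{align*}
X_L^-(z)&=\exp\int\frac{\Xi_{\{i\leq n\}}(x)}{z-x}\,\rd x,\\
X_L^+(z)&=X_L^+(z_*)\exp\int\Xi_{\{i>n\}}(x)\Big(\frac1{x-z_*}-\frac1{x-z}\Big)\rd x .
\end{align*}
It remains to see that $F(z_*)/G(z_*)$ has a positive limit. The solutions $\phi_{z_*}$ and $\psi_{z_*}$ are positive and not square integrable on $(0,\infty)$, since $z_*$ lies below the spectrum. For $r>R$ they solve the modified Bessel equation. Hence both are asymptotic to positive multiples of $e^{\sqrt{|z_*|}\,r}$.
\end{proof}

\subsection{Factorization of the Overlap}

Consider the entire functions
\[
t(z,w):=\int_0^R(W_1-W_0)\phi_z\psi_w\,\rd r,\qquad t(z):=t(z,z).
\]
They do not depend on $L$. Differentiating the Wronskian gives
\begin{equation}\label{wronski}
(\phi_z\psi_w'-\phi_z'\psi_w)(L)=t(z,w)-(w-z)\int_0^L\phi_z\psi_w\,\rd r .
\end{equation}
In particular, by \eqref{phase},
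\begin{equation}\label{tsin}
t(q^2)=q\,c^{W_0}(q)\,c^{W_1}(q)\sin\pi\xi(q^2).
\end{equation}

The function $t$ is not identically zero. Otherwise $\phi_z'/\phi_z=\psi_z'/\psi_z$ at $r=R$ for all $z$. These quotients are the Weyl functions of the two operators on $(0,R)$ at the regular endpoint $R$. By the Borg--Marchenko theorem the Weyl function determines the potential (see \cite{B}), so $V$ would vanish.

By \eqref{wronski}, the two operators have a common eigenvalue exactly when $F$ or $G$ vanishes at a real zero of $t$. This happens for only countably many $L$. Since $S_\nu(n,L)$ is continuous in $L$ for fixed $n$, we may exclude these radii.

For a bounded function $\chi$ with compact support in $(0,L)$ put
\begin{align*}
\mathsf A^\chi_{ij}&:=\int_0^L(1-\chi)\phi_{\lambda_i}\psi_{\mu_j}\,\rd r\qquad(i,j\leq n),\\
B^\chi(z,w)&:=\frac{t(z,w)-t(z)}{w-z}-\int\chi\,\phi_z\psi_w\,\rd r .
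\end{align*}
The function $B^\chi$ is entire and independent of $L$. For entire $v$ and $x,y\in I$ define
\[
\cJ_L[v](y):=\frac1{2\pi\ri}\oint_\cC\frac{X_L^-(w)v(w)}{w-y}\,\rd w,\qquad K^\chi_L(x,y):=\cJ_L[B^\chi(x,\cdot)](y).
\]
Let $\sigma_L$ be the measure that gives each $\lambda_i$, $i\leq n$, the mass $\sigma_{L,i}:=X_L^+(\lambda_i)/\|\phi_{\lambda_i}\|^2$. Let $D_L(\chi)$ be the Fredholm determinant
\begin{equation}\label{fredholm}
D_L(\chi):=\sum_{p=0}^\infty\frac1{p!}\int\det\big(K_L^\chi(x_a,x_b)\big)_{a,b=1}^p\,\rd\sigma_L(x_1)\cdots\rd\sigma_L(x_p).
\end{equation}

\begin{lemma}\label{factor}
The determinant of $\mathsf A^\chi$ equals $D_L(\chi)$ times a nonzero number independent of $\chi$. Moreover,
\[
S_\nu(n,L)^2=\Pi_L\,T_L\,D_L(0)^2,
\]
where
\[
\Pi_L:=\prod_{i\leq n<j}\frac{(\mu_j-\lambda_i)(\lambda_j-\mu_i)}{(\lambda_j-\lambda_i)(\mu_j-\mu_i)},\qquad T_L:=\prod_{i\leq n}\frac{t(\lambda_i)}{t(\mu_i)} .
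\]
\end{lemma}

\begin{proof}
Let $\varrho_j$ be the residue of $X_L^-$ at $\mu_j$. By \eqref{wronski}, $t(\lambda_i)=-\phi_{\lambda_i}'(L)G(\lambda_i)$ and $t(\mu_j)=F(\mu_j)\psi_{\mu_j}'(L)$. Combined with \eqref{norm} this yields
\begin{equation}\label{weights}
\sigma_{L,i}=-\frac1{t(\lambda_i)\,(X_L^-)'(\lambda_i)},\qquad \varrho_j=\frac{t(\mu_j)}{X_L^+(\mu_j)\|\psi_{\mu_j}\|^2}.
\end{equation}
Again by \eqref{wronski}, $\mathsf A^\chi=\mathsf C+\mathsf B^\chi$, where
\[
\mathsf C_{ij}:=\frac{t(\lambda_i)}{\mu_j-\lambda_i},\qquad\mathsf B^\chi_{ij}:=B^\chi(\lambda_i,\mu_j).
\]
The residues of $X_L^-(w)/((w-\lambda_i)(w-\lambda_{i'}))$ sum to zero. This gives the first of the identities
\begin{equation}\label{inverse}
(\mathsf C^{-1})_{ji}=\frac{\varrho_j\,\sigma_{L,i}}{\mu_j-\lambda_i},\qquad\sum_jv(\mu_j)(\mathsf C^{-1})_{ji}=\cJ_L[v](\lambda_i)\,\sigma_{L,i},
\end{equation}
and the second follows from the residue theorem. Hence $\mathsf B^\chi\mathsf C^{-1}$ has the entries $K_L^\chi(\lambda_{i'},\lambda_i)\sigma_{L,i}$, and $\det\mathsf A^\chi=D_L(\chi)\det\mathsf C$.

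Taking determinants in \eqref{inverse} gives $(\det\mathsf C)^2=\prod_it(\lambda_i)/(\varrho_i\sigma_{L,i})$. Therefore
\[
\frac{(\det\mathsf C)^2}{\prod_i\|\phi_{\lambda_i}\|^2\|\psi_{\mu_i}\|^2}=T_L\prod_{i\leq n}\frac{X_L^+(\mu_i)}{X_L^+(\lambda_i)}=T_L\Pi_L
\]
by \eqref{weights} and \eqref{Xplus}.
\end{proof}

\subsection{Asymptotics of the Products}

Let $\eps>0$ be small and $M:=\lfloor\eps L\rfloor$. Lemma \ref{shift} also applies with $n\pm M$ in place of $n$. We shall often write a positive sequence, for every small $\eps$ and all large $L$, as $e^{O(\eps)}$ times a sequence with a positive limit. The constant in $O(\eps)$ will not depend on $\eps$. The original sequence then has a positive limit too.

For $0\leq a,b<M$ we use the notation
\[
i=n-a,\quad j=n+1+b,\quad s=a+b+1,\quad\alpha_a=\xi(\mu_i),\quad\beta_b=\xi(\mu_j).
\]
By \eqref{quant}, $\alpha_a$ and $\beta_b$ equal $\xi_L+O(s/L)$, while $\mu_i-\lambda_i$ and $\mu_j-\lambda_j$ are $O(1/L)$. Near $(E,E)$ the function
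\begin{equation}\label{distortion}
\log\frac{\cN(x)-\cN(y)}{L(x-y)}
\end{equation}
has first and second derivatives that are bounded uniformly in $L$.

\begin{lemma}\label{single}
For each $\eta\in(0,1)$ there are $\eps,C>0$ such that, for large $L$,
\begin{equation}\label{Xbound}
0<X_L^+(\lambda_{n-a})\leq C\Big(\frac{a+1}L\Big)^{\xi(E)-\eta}\qquad(0\leq a<M).
\end{equation}
The sequence $L^{\xi_L}X_L^+(\lambda_n)$ has a positive limit. If $\xi(E)>0$, so has $L^{\xi_L}|X_L^+(\mu_n)/t(\mu_n)|$.
\end{lemma}

\begin{proof}
Let $\widetilde X_L^+$ be defined with $n+M$ in place of $n$. It converges uniformly to a positive function on an interval $[z_*,E']$ with $E'>E$. For $z=\lambda_{n-a}$ or $z=\mu_n$, the bound on \eqref{distortion} gives
\[
X_L^+(z)=\widetilde X_L^+(z)\prod_{b<M}\frac{\lambda_j-z}{\mu_j-z}=e^{O(\eps)}\widetilde X_L^+(z)\prod_{b<M}\frac{\cN(\lambda_j)-\cN(z)}{\cN(\mu_j)-\cN(z)} .
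\]
For $z=\lambda_{n-a}$ the factors of the last product are $s/(s+\beta_b)$. If $\eps$ is small, then $\beta_b\geq\xi(E)-\eta$, and \eqref{Xbound} follows. For $a=0$ the product is
\[
e^{O(\eps)}\prod_{s=1}^M\frac s{s+\xi_L}=e^{O(\eps)}\,\Gamma(1+\xi_L)\,M^{-\xi_L}.
\]
For $z=\mu_n$ the factors are $(s-\xi_L)/(s+\beta_b-\xi_L)$ with $s=b+1$, and the product is $e^{O(\eps)}M^{-\xi_L}/\Gamma(1-\xi_L)$. Now use \eqref{tsin} and $\Gamma(1-\xi_L)\sin\pi\xi_L=\pi/\Gamma(\xi_L)$.
\end{proof}

\begin{lemma}\label{double}
The sequence $L^{\xi_L^2}|\Pi_LT_L|$ has a positive limit.
\end{lemma}

\begin{proof}
Put $m:=\xi(E)$ if $\xi(E)$ is an integer, and $m:=0$ otherwise.

\emph{The product $\Pi_L$.} The factors with $i\leq n-M$ or $j>n+M$ form two blocks $J\times J'$. Each block contributes
\[
\exp\Big(-\iint\frac{\Xi_J(x)\,\Xi_{J'}(y)}{(y-x)^2}\,\rd x\,\rd y\Big).
\]
The supports of $\Xi_J$ and $\Xi_{J'}$ stay a positive distance apart, and the first is bounded. So these contributions have positive limits by Lemma \ref{shift}.

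In each remaining factor we replace the four eigenvalues by their images under $\cN$. This changes the logarithm of its modulus by a mixed second difference of \eqref{distortion}, which is $O(L^{-2})$. The total change is $O(\eps^2)$. The new factors are
\[
\frac{(s+\beta_b)(s-\alpha_a)}{s(s+\beta_b-\alpha_a)}=1-\frac{\xi_L^2}{s^2}+O\Big(\frac1{sL}\Big).
\]
The error terms sum to $O(\eps)$, and $1-\xi_L^2/s^2$ stays away from zero for $s\neq m$. Also, $\sum_{a,b<M}s^{-2}-\log M$ converges, and $\sum_{a,b}s^{-4}<\infty$. Hence $M^{\xi_L^2}\prod_{s\neq m}|1-\xi_L^2/s^2|$ has a positive limit, where the product runs over the pairs $(a,b)$. There are $m$ factors with $s=m$, and they equal $(2/m+o(1))(m-\alpha_a)$. We conclude that
\begin{equation}\label{Pi}
L^{\xi_L^2}\,|\Pi_L|\prod_{a=0}^{m-1}|m-\xi(\mu_{n-a})|^{-1}\quad\text{has a positive limit.}
\end{equation}

\emph{The product $T_L$.} Write $t(z)=t_1(z)(z-E)^\kappa\prod_p(z-z_p)$. Here $\kappa\geq0$, the $z_p$ are the finitely many zeros in $[z_*,E)$ with multiplicity, and $t_1$ has no zero in $[z_*,E]$. Then
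\[
T_L=\exp\Big(-\int\Xi_{\{i\leq n\}}\frac{t_1'}{t_1}\,\rd x\Big)\,X_L^-(E)^\kappa\prod_pX_L^-(z_p).
\]
The exponential converges. At $z_p$ the two solutions are proportional for $r\geq R$. So $F(z_p)/G(z_p)$ is a nonzero number independent of $L$. Since $X_L^+(z_p)$ has a positive limit, $X_L^-(z_p)$ has a nonzero limit. If $\xi(E)$ is not an integer, then $\kappa=0$ by \eqref{tsin}, and the lemma is proved.

\emph{Integer values.} Let $\xi(E)=m$. By \eqref{tsin}, $\kappa$ is the order of the zero of $\xi-m$ at $E$. In view of \eqref{Pi} it suffices to show that the modulus of
\[
X_L^-(E)\prod_{a=0}^{m-1}(\mu_{n-a}-E)=\prod_{i\leq n-M}\frac{\lambda_i-E}{\mu_i-E}\ \prod_{i=n-M+1}^{n-M+m}(\lambda_i-E)\prod_{i=n-M+1}^{n-m}\frac{\lambda_{i+m}-E}{\mu_i-E}
\]
has a positive limit. The first two products on the right have nonzero limits. In the third, \eqref{quant} gives
\[
|\lambda_{i+m}-\mu_i|\leq C|m-\xi(\mu_i)|/L\leq C|\mu_i-E|/L ,
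\]
so it equals $e^{O(\eps)}$.
\end{proof}

\section{Lower Bound on the Overlap}\label{lower}

By Lemmata \ref{factor} and \ref{double}, Proposition \ref{one} holds if $D_L(0)$ has a nonzero limit. Convergence gives the upper bound on the overlap. The lower bound needs the positivity argument of Lemma \ref{nonzero}.

\subsection{Convergence of the Determinant}

Define $\cJ$ and $K^\chi$ like $\cJ_L$ and $K_L^\chi$, with $X^-$ in place of $X_L^-$. By Lemma \ref{shift}, $K_L^\chi\to K^\chi$ uniformly on $I\times I$.

\begin{lemma}\label{measure}
The measures $\sigma_L$ converge weakly to a finite positive measure $\sigma\neq0$ carried by $[z_*,E)$. For every $\chi$, the numbers $D_L(\chi)$ converge to the Fredholm determinant $D(\chi)$ of $K^\chi$ with respect to $\sigma$. If $\xi(E)>0$, then $(\mu_n-x)^{-1}\sigma_L$ converges weakly to the finite measure $(E-x)^{-1}\sigma$.
\end{lemma}

\begin{proof}
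Let $\rho_L$ give every $\lambda_i$ the mass $\|\phi_{\lambda_i}\|^{-2}$. Choose $v\geq0$ in $L^2$, supported so close to the origin that $\hat v(x):=\int v\phi_x\,\rd r$ is positive on $I$. For $\varphi\in C_c(\mathbb R)$,
\[
\int\varphi\,\hat v^2\,\rd\rho_L=\langle v,\varphi(h^{W_0})v\rangle .
\]
The right side converges, because the Dirichlet operators on $(0,L)$ converge to the operator on the half-line in the strong resolvent sense. With Lemma \ref{shift} we see that $\int\varphi\,\rd\sigma_L$ converges whenever $\varphi$ is supported in $(-\infty,E)$.

By \eqref{norm2}, $\|\phi_{\lambda_i}\|^2$ is comparable to $L$ for $\lambda_i$ near $E$. So the limit is not zero. For the same reason, \eqref{Xbound} with $\eta=1/2$ shows that the last $\eps L$ atoms of $\sigma_L$ have total mass $O(\eps^{1/2})$. This proves weak convergence.

If $\xi(E)>0$, then $\mu_n-\lambda_{n-a}\geq c(a+1)/L$ near $E$ by \eqref{quant}. Take $\eta<\xi(E)$. The same atoms then have mass $O(\eps^{\xi(E)-\eta})$ with respect to $(\mu_n-x)^{-1}\sigma_L$, which proves the last claim.

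Finally, each term of \eqref{fredholm} converges. By Hadamard's inequality the $p$-th term is at most $C^pp^{p/2}/p!$ in modulus, so the sum converges too.
\end{proof}

\subsection{The Determinant Does Not Vanish}

For $r\geq0$ define two real continuous functions on $I$ by
\[
U_r(x):=\phi_x(r),\qquad\widetilde U_r:=\cJ[w\mapsto\psi_w(r)] .
\]
Then
\begin{equation}\label{rankone}
K^\chi(x,y)=K^0(x,y)-\int U_r(x)\,\widetilde U_r(y)\,\chi(r)\,\rd r .
\end{equation}

\begin{lemma}\label{total}
Let $\omega\neq0$ be a finite signed measure on $I$. Then $\int U_r\,\rd\omega$ and $\int\widetilde U_r\,\rd\omega$ are real analytic in $r>R$, and neither vanishes identically there.
\end{lemma}

\begin{proof}
The function $H(w):=X^-(w)\int(w-y)^{-1}\rd\omega(y)$ is holomorphic off $I$, vanishes at infinity, and is not identically zero. We have
\[
\int\widetilde U_r\,\rd\omega=\frac1{2\pi\ri}\oint_\cC H(w)\psi_w(r)\,\rd w .
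\]
This is analytic in $r>R$, where $\psi_w$ solves Bessel's equation. Suppose that it vanishes there. Apply the differential operator repeatedly, and also differentiate once more. For fixed $r>R$ and all $p\geq0$ we obtain
\[
\oint_\cC w^pH(w)\psi_w(r)\,\rd w=\oint_\cC w^pH(w)\psi_w'(r)\,\rd w=0 .
\]
Thus the Laurent series of $H(w)\psi_w(r)$ and $H(w)\psi_w'(r)$ outside $\cC$ contain no negative powers, and both define entire functions. Since $\psi_w(r)$ and $\psi'_w(r)$ have no common zero, $H$ agrees outside $\cC$ with an entire function. Liouville's theorem gives $H=0$, a contradiction. For $U_r$, replace $\psi$ by $\phi$ and $X^-$ by $1$.
\end{proof}

\begin{lemma}\label{nonzero}
We have $D(0)\neq0$.
\end{lemma}

\begin{proof}
Let $\Delta:=\{0<r_1<\dots<r_n<L\}$. Andr\'eief's identity reads
\[
\det\mathsf A^\chi=\int_\Delta\det\big(\phi_{\lambda_i}(r_p)\big)\det\big(\psi_{\mu_j}(r_p)\big)\prod_{p=1}^n(1-\chi(r_p))\,\rd r_1\cdots\rd r_n .
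\]
Each of the two Slater determinants is the nondegenerate ground state of a Schr\"odinger operator on $\Delta$ with Dirichlet conditions on the faces $r_p=r_{p+1}$. Taking the modulus does not raise the energy, so each has a fixed sign on $\Delta$; see also \cite{LM}. Where $r_1>R$, both are real analytic and not identically zero. Hence
\begin{equation}\label{positive}
\det\mathsf A^0\neq0,\qquad|\det\mathsf A^\chi|\leq|\det\mathsf A^0|\quad\text{if }0\leq\chi\leq1 .
\end{equation}
This holds for every $L>R$. By Lemmata \ref{factor} and \ref{measure} it implies $|D(\chi)|\leq|D(0)|$ for $0\leq\chi\leq1$.

Suppose that $D(0)=0$. Since $z\mapsto D(z\chi)$ is entire, $D(\chi)=0$ for all bounded $\chi\geq0$ of compact support. By \eqref{rankone} and continuity, the same holds when $\chi$ is a finite sum of unit point masses. By Fredholm's theory the operator
\[
(1+K^\chi)v=v+\int K^\chi(\cdot,y)v(y)\,\rd\sigma(y)
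\]
on $C(I)$ then has a nontrivial finite-dimensional null space for every such sum. Choose the sum $\chi$ for which this dimension is smallest.

Let $v_0\neq0$ lie in the null space. Then $v_0\sigma\neq0$, because $v_0=-K^\chi v_0$. Let $\omega\neq0$ be a measure that annihilates the range. By Lemma \ref{total} there is an $r>R$ with
\[
\int U_r\,\rd\omega\neq0,\qquad\int\widetilde U_rv_0\,\rd\sigma\neq0 .
\]
Add a unit mass at $r$ to $\chi$. A null vector $v$ of the new operator satisfies
\[
(1+K^\chi)v=U_r\int\widetilde U_rv\,\rd\sigma .
\]
Integration against $\omega$ gives $\int\widetilde U_rv\,\rd\sigma=0$, and then $(1+K^\chi)v=0$. So the new null space is contained in the old one and does not contain $v_0$. This contradicts the choice of $\chi$.
\end{proof}

This completes the proof of Proposition \ref{one}.

\section{Uniform Bounds for High Angular Momenta}

To insert Proposition \ref{one} into the product \eqref{overlap} we need a remainder that is summable in $l$, uniformly in $L$. In this section $\nu=\nu_l$, and constants depend only on $d$, $Z$, $R$, and $k$. We now write $\lambda_i$ for the eigenvalues of $h^0$ and $\mu_i$ for those of $h^V$.

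\begin{proposition}\label{high}
For $k>0$ there are $\nu_*$, $L_*$, and $C$ such that
\[
\Big|\log S_\nu(n,L)^2+\frac{\delta(k')^2}{\pi^2}\log L\Big|\leq C\,2^{-\nu/2}
\]
whenever $\nu\geq\nu_*$, $L\geq L_*$, $|k'-k|\leq k/16$, and $n=n_l(k',L)$.
\end{proposition}

\subsection{Estimate on the Projections}

Hardy's inequality in channel $\nu$ gives
\begin{equation}\label{hardy}
h^0\geq\frac{\nu^2}{r^2},\qquad\text{hence}\qquad|V|\leq\frac{ZR}{\nu^2}\,h^0 .
\end{equation}
The next lemma is our counterpart of the projection estimates in \cite[Section 4]{HS}. Since $V$ has finite range, the gain from the centrifugal barrier is exponential.

\begin{lemma}\label{barrier}
Let $\nu$ be large, $L\geq3R$, and $0\leq\kappa\leq1$. Then
\begin{equation}\label{Ve}
\sum\|Ve_i^{\kappa V}\|^2\leq C\,2^{-\nu},
\end{equation}
where the sum runs over the eigenvalues of $h^{\kappa V}$ not exceeding $16k^2$.

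Let $P$ and $Q$ be spectral projections of $h^0$ and $h^V$ for two sets at distance at least $\eta>0$, the first contained in $(-\infty,16k^2]$. Then $\|PQ\|_{\mathrm{HS}}^2\leq C\,2^{-\nu}\eta^{-2}$.
\end{lemma}

\begin{proof}
Let $e$ be one of these eigenfunctions, chosen positive near $0$, and put $p:=\nu/2$. For large $\nu$ the eigenvalue equation gives $e''\geq p(p-1)r^{-2}e$ on $(0,3R)$, as long as $e>0$. Then $r^pe'-pr^{p-1}e$ increases from zero, and so $e/r^p$ increases on all of $(0,3R)$. Thus $e(r)^2\leq(r/2R)^\nu e(r')^2$ for $r\leq R$ and $2R\leq r'\leq3R$. It follows that
\[
\|Ve\|^2\leq C\,2^{-\nu}\int_{2R}^{3R}e^2\,\rd r .
\]
For large $\nu$ we have $h^{\kappa V}\geq-\rd^2/\rd r^2$. The projection onto our eigenfunctions is therefore at most $(16k^2+1)(1-\rd^2/\rd r^2)^{-1}$. The kernel of this Dirichlet resolvent is at most $1/2$ on the diagonal, and \eqref{Ve} follows.

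The second claim follows from \eqref{Ve}, Bessel's inequality, and
\begin{equation}\label{entry}
(\mu_j-\lambda_i)\langle e_i^0,e_j^V\rangle=\langle Ve_i^0,e_j^V\rangle .\qedhere
\end{equation}
\end{proof}

\subsection{Estimate on the Phase Shifts}

Put
\[
\tau(p,q):=\frac1{c^V(q)}\int_0^R\mathsf s(pr)\,V(r)\,u^V_{q^2}(r)\,\rd r .
\]
As in \eqref{tsin}, $\tau(q,q)=-q\sin\delta(q)$.

\begin{lemma}\label{small}
For large $\nu$ and $p,q\in[3k/4,5k/4]$, the functions $\delta(q)$ and $\tau(p,q)$ and their first derivatives are bounded by $C\,2^{-\nu}$.
\end{lemma}

\begin{proof}
Let $p$ and $q$ vary in the complex disc of radius $k/2$ about $k$. Put
\[
v_q:=\sqrt{\frac\pi2}\,\frac{q^{\nu+1/2}}{2^\nu\Gamma(\nu+1)}\,u^V_{q^2} ,
\]
so that $v_q(r)=\mathsf s(qr)$ if $V=0$. Variation of constants gives $v_q(r)=\alpha\,\mathsf s(qr)+\beta\,\mathsf c(qr)$ for $r\geq R$, where
\[
\alpha=1+\frac1q\int_0^R\mathsf c(qr)Vv_q\,\rd r,\qquad\beta=-\frac1q\int_0^R\mathsf s(qr)Vv_q\,\rd r .
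\]
By \eqref{volterra} and \eqref{neumann}, $|\mathsf c(qr)v_q(r)|\leq Cr/\nu$ for $r\leq R$. So $\alpha=1+O(1/\nu)$. By \eqref{volterra},
\[
\Big|\int_0^R\mathsf s(pr)Vv_q\,\rd r\Big|\leq\frac{C^\nu}{\Gamma(\nu+1)^2}\leq C\,2^{-\nu}.
\]
These bounds hold uniformly for the potentials $\kappa V$, $0\leq\kappa\leq1$. By continuity in $\kappa$, the principal branches give
\[
\delta=\arctan\frac\beta\alpha,\qquad\tau=(\alpha^2+\beta^2)^{-1/2}\int_0^R\mathsf s(pr)Vv_q\,\rd r .
\]
Both are holomorphic and $O(2^{-\nu})$. Cauchy's estimates bound the derivatives.
\end{proof}

\subsection{Estimate on the Overlap}

\begin{proof}[Proof of Proposition \ref{high}]
Let $\mathsf X:=(\langle e_i^0,e_j^V\rangle)_{i\leq n<j}$. This is an off-diagonal block of the difference of the two Fermi projections. Since the $e^V_j$ are complete,
\[
S_\nu(n,L)^2=\det(1-\mathsf X\mathsf X^*).
\]

\emph{The case $\nu\geq\sqrt L$.} By Lemma \ref{small}, $\delta(k')^2\log L\leq C2^{-\nu}$. We may assume $n\geq1$. Then $\nu\leq k'L$ by \eqref{hardy}. From $\theta(L\sqrt{\lambda_i})=\pi i$ and \eqref{watson} we get $\lambda_{n+1}\leq9k^2$ and $\lambda_{n+1}-\lambda_n\geq\pi^2L^{-2}\geq\pi^2\nu^{-4}$.

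By \eqref{hardy}, the $(n+1)$-st eigenvalue of $h^{\kappa V}$ stays below $16k^2$. The Feynman--Hellmann formula and \eqref{Ve} therefore give $|\mu_{n+1}-\lambda_{n+1}|\leq C2^{-\nu/2}$. Hence $\mu_{n+1}-\lambda_n\geq\nu^{-4}$. Lemma \ref{barrier} yields $\|\mathsf X\|_{\mathrm{HS}}^2\leq C\nu^82^{-\nu}$, which proves the claim in this case.

\emph{The case $\nu\leq\sqrt L$.} Now $\theta'(qL)=1+O(1/L)$ for $q\geq3k/4$ by \eqref{watson}, uniformly in $\nu$. Let $M:=\lfloor kL/8\pi\rfloor$. For $0\leq a,b<M$ put $s:=a+b+1$, $p:=\sqrt{\lambda_{n-a}}$, and $q:=\sqrt{\mu_{n+1+b}}$. By \eqref{count} and Lemma \ref{small}, $p$ and $q$ lie in $[3k/4,5k/4]$, and
\[
|p-k'|+|q-k'|\leq\frac{Cs}L,\qquad q-p=\frac{\pi s-\delta(q)}L\big(1+O(1/L)\big).
\]
Together with \eqref{entry} and \eqref{norm2} this gives, for a suitable choice of the signs of the eigenfunctions,
\[
\mathsf X_{n-a,\,n+1+b}=\frac{2\tau(p,q)}{L(q^2-p^2)}\big(1+O(1/L)\big)=-\frac{\sin\delta(k')}{\pi s}+O\Big(2^{-\nu}\Big(\frac1L+\frac1{s^2}\Big)\Big).
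\]
Call this $M\times M$ block $\mathsf X_0$. Lemma \ref{carleman} shows that $\|\mathsf X_0\|\leq C2^{-\nu}$ and
\[
\log\det(1-\mathsf X_0\mathsf X_0^*)=-\frac{\delta(k')^2}{\pi^2}\log L+O(4^{-\nu}).
\]

In the columns $j>n+M$ and in the rows $i\leq n-M$ we have $\mu_j-\lambda_i\geq c>0$. By Lemma \ref{barrier}, these parts of $\mathsf X$ have squared Hilbert--Schmidt norm $O(2^{-\nu})$. In particular $\|\mathsf X\|\leq1/2$. Deleting these columns changes $\mathsf X\mathsf X^*$ by $O(2^{-\nu})$ in trace norm, and so changes the logarithm of the determinant by $O(2^{-\nu})$. Since $\det(1-\mathsf X\mathsf X^*)=\det(1-\mathsf X^*\mathsf X)$, the rows can then be deleted at the same cost.
\end{proof}

\section{Finishing the Proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L\to\infty$ and $k_L\to k$. By \eqref{overlap},
\[
\log\big(L^{\zeta(k_L)}\cS_L(k_L)\big)=\sum_{l=0}^\infty m_l\Big(\log S_{\nu_l}(n_l,L)^2+\frac{\delta_l(k_L)^2}{\pi^2}\log L\Big).
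\]
For fixed $l$ we have $\pi n_l/L=k_L+O(1/L)$. So the bracket tends to $\log\mathcal A_{\nu_l}(k)$ by Proposition \ref{one}. Since $m_l$ grows polynomially, Proposition \ref{high} provides a summable majorant. Hence
\[
L^{\zeta(k_L)}\cS_L(k_L)\to\mathcal A(k):=\prod_{l=0}^\infty\mathcal A_{\nu_l}(k)^{m_l}\in(0,\infty).
\]
The sequence $k_L\to k$ was arbitrary. So the convergence is locally uniform and $\mathcal A$ is continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{absolute}]
The ground state projection commutes with the particle numbers of the channels. It therefore maps $\Phi_L$ to $\langle\Psi_L,\Phi_L\rangle\Psi_L$ if $\Psi_L$ is an absolute ground state, and to zero otherwise. The first case occurs if, in every channel, $h^0$ and $h^V$ have equally many eigenvalues up to $k^2$. By \eqref{count}, this can fail in channel $l$ only if a positive multiple of $\pi$ lies between $\theta(kL)$ and $\theta(kL)+\delta_l(k)$.

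Fix a large $l_0$. By \eqref{theta}, the phases $\theta_{\nu_l}(kL)$ with $l\leq l_0$ of equal parity agree modulo $\pi$, up to $o(1)$. So the radii that fail for some $l\leq l_0$ have upper density at most $(w_0+w_1)/\pi$.

For $l>l_0$, convexity of $\theta$ and \eqref{watson} give $\theta'\geq c/\nu$ wherever $\theta\geq\pi/2$. By Lemma \ref{small}, the radii $L\leq T$ that fail in channel $l$ thus have measure at most $C\nu2^{-\nu}T$ for $T\geq1$. Sum over $l>l_0$ and let $l_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edge}]
We return to the notation of Sections \ref{fixed} and \ref{lower}, with $n=n_l+1$. Let $Q_L$ be the factor by which $\det(\langle e_i^0,e_j^V\rangle)_{i,j\leq n}$ changes when $e_n^0$ is replaced by $f$. Then
\[
|\langle\Psi_L^+,a^*(f)\Phi_L\rangle|^2=\cS_L(k)\,\frac{S_\nu(n,L)^2}{S_\nu(n-1,L)^2}\,Q_L^2 .
\]
The quotient tends to $1$ by Proposition \ref{one}. So we must find the limit of $L^{1-2\delta(k)/\pi}Q_L^2$. By continuity in $L$ we may again exclude countably many radii.

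Let $K_L$ and $K$ be the operators on $C(I)$ with kernels $K_L^0$ and $K^0$ and measures $\sigma_L$ and $\sigma$. Let $K_L^t$ and $K^t$ have the transposed kernels. By Lemma \ref{nonzero}, $1+K$ and $1+K^t$ are invertible. Fredholm's series for the first minor converges just as \eqref{fredholm} does. Hence the resolvent kernels of $K_L$ converge uniformly on $I\times I$ to that of $K$.

We use Cramer's rule, the identity $(\mathsf A^0)^{-1}=\mathsf C^{-1}(1+\mathsf B^0\mathsf C^{-1})^{-1}$, and \eqref{weights}, \eqref{inverse}. If $\delta(k)\leq0$, then $f$ replaces the last row, and
\[
\pm Q_L=\frac{X_L^+(\lambda_n)}{\|\phi_{\lambda_n}\|}\Big((1+K_L^t)^{-1}\cJ_L\Big[w\mapsto\int f\psi_w\,\rd r\Big]\Big)(\lambda_n).
\]
If $\delta(k)>0$, then $f$ replaces the last column, and
\[
\pm Q_L=\frac{t(\mu_n)}{X_L^+(\mu_n)\|\psi_{\mu_n}\|}\int\Big((1+K_L)^{-1}\!\int f(r)U_r\,\rd r\Big)(x)\,\frac{\rd\sigma_L(x)}{\mu_n-x}.
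\]
Here $\xi_L=|\delta(k)|/\pi+O(1/L)$. By Lemma \ref{single} and \eqref{norm2}, the square of the first factor is in both cases asymptotic to a positive multiple of $L^{-1+2\delta(k)/\pi}$. By Lemma \ref{measure}, the second factor tends to $\int fg_0\,\rd r$, where
\[
g_0(r)=\big((1+K^t)^{-1}\widetilde U_r\big)(E)\qquad\text{or}\qquad g_0(r)=\int\big((1+K)^{-1}U_r\big)(x)\,\frac{\rd\sigma(x)}{E-x},
\]
respectively. In both cases $g_0(r)$ is a nonzero bounded functional on $C(I)$ applied to $\widetilde U_r$ or $U_r$. By Lemma \ref{total}, a positive multiple $g$ of $g_0$ has all the stated properties.
\end{proof}

\section{Comparison with Known Bounds and the Prediction of Nozi\`eres and De Dominicis}

For bounded $V\geq0$, the result of \cite{GKMO} bounds the squared overlap of the absolute ground states by $L^{-\gamma+o(1)}$, along subsequences and for almost every Fermi energy. In our setting
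\[
\gamma=\sum_{l=0}^\infty m_l\operatorname{dist}(\delta_l/\pi,\mathbb Z)^2\leq\zeta .
\]
For $V\geq0$ all phase shifts are nonpositive. If all of them exceed $-\pi/2$, then $\gamma=\zeta$ and $w_0+w_1<\pi$. Corollary \ref{absolute} then shows that the exponent $\gamma$ is attained on a set of radii of positive lower density.

If some $|\delta_l|$ exceeds $\pi/2$, the decay is strictly faster. Gebert \cite{G} observed this for an attractive point interaction. It also happens for repulsive potentials. For example, let $d=3$ and $V=V_0\I_{[0,R]}$ with $V_0>k^2$. Then $0<kR+\delta_0<\pi/2$, and so $\zeta>\gamma$ as soon as $kR\geq\pi$.

Nozi\`eres and De Dominicis \cite{ND} predict an absorption rate proportional to $\omega^{\zeta-2\delta_l/\pi}$ at energy $\omega$ above the threshold. (With spin, $\zeta$ is doubled.) Integrated over one level spacing $\omega\sim1/L$, this is the weight found in Theorem \ref{edge}. We do not prove the line shape in infinite volume.

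Unlike the upper bound of \cite{GKMO}, our results require the potential and the container to be spherically symmetric. We make no claim without this symmetry, or for potentials of infinite range.

\appendix

\section{Partial Wave Analysis}\label{PWA}

Write $u^W_z=r^{\nu+1/2}v$. Then $v$ is the solution of
\[
v(r)=1+\int_0^rs^{-2\nu-1}\int_0^sy^{2\nu+1}(W(y)-z)v(y)\,\rd y\,\rd s .
\]
If $W-z$ is replaced by $Z/y+|z|$, the function $e^{(Z+|z|^{1/2})r}$ is a supersolution. Iteration therefore shows that $u^W_z(r)$ is entire in $z$ and that, for all $\nu\geq0$,
\begin{equation}\label{volterra}
|u^W_z(r)|\leq r^{\nu+1/2}e^{(Z+|z|^{1/2})r}.
\end{equation}
In particular, $c^W$ and $\delta^W$ are real analytic on $(0,\infty)$.

For fixed $\nu$, Hankel's expansions \cite[\S7.2]{W} give
\begin{equation}\label{theta}
\theta(x)=x-\frac{\nu\pi}2+\frac\pi4+O(1/|x|)
\end{equation}
for large $x$ in a complex sector around the positive axis. For $\nu>1/2$ the phase is convex, and \cite[\S13.74]{W}
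\begin{equation}\label{watson}
0<\theta'\leq1,\qquad\theta'(x)\geq\sqrt{1-\nu^2/x^2}\quad(x\geq\nu).
\end{equation}
The functions $y_\nu:=(x/2)^\nu Y_\nu(x)/\Gamma(\nu)$ satisfy $y_{\nu+1}=y_\nu-\frac{x^2}{4\nu(\nu-1)}y_{\nu-1}$. Since $\sum\nu^{-2}$ converges, this implies
\begin{equation}\label{neumann}
|Y_\nu(x)|\leq C\,\Gamma(\nu)\,(2/|x|)^\nu
\end{equation}
for $x$ in a bounded subset of the right half-plane, uniformly in $\nu=\nu_l\geq1$.

By Sturm's oscillation theorem, for $q>0$ and $L\geq R$,
\begin{equation}\label{count}
\#\{\text{eigenvalues of }h^W\text{ not exceeding }q^2\}=\Big\lfloor\frac{\theta(qL)+\delta^W(q)}\pi\Big\rfloor .
\end{equation}
The ground state energy of the two-dimensional hydrogen atom gives $Z/r\leq\eps h^0+Z^2/\eps$ for all $\eps>0$. Hence $h^W\geq-Z^2$. By the min-max principle, the $j$-th eigenvalue on $(0,R)$ is $(\pi j/R+O(1))^2$ for large $j$. Taking $L=R$ in \eqref{count} shows that $\delta^W$ is bounded on $(0,\infty)$ for each $\nu$. Letting $q\to0$ in \eqref{count} then bounds the number of negative eigenvalues uniformly in $L$.

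Finally, if $\lambda$ is an eigenvalue, Green's formula gives
\begin{equation}\label{norm}
\|u^W_\lambda\|^2=\partial_zu_z^W(L)\big|_{z=\lambda}\ \partial_ru^W_\lambda(L).
\end{equation}
For $\lambda=q^2>0$ we insert \eqref{phase} and obtain
\begin{equation}\label{norm2}
\|u^W_{q^2}\|^2=\tfrac12\,c^W(q)^2\big(L\theta'(qL)+(\delta^W)'(q)\big).
\end{equation}

\section{The Truncated Hilbert Matrix}

The role of the Hilbert matrix and of Hankel operators in the overlap problem is known from \cite{GKMO,FP}. We need an estimate with a uniform remainder. The computation of the traces goes back to Kac \cite{K}.

\begin{lemma}\label{carleman}
There are $c,C>0$ with the following property. Let $|\delta|\leq\eps\leq c$, and let $(\mathsf X_{ab})_{0\leq a,b<M}$ be a real matrix with
\[
\Big|\mathsf X_{ab}+\frac{\sin\delta}{\pi s}\Big|\leq\eps\Big(\frac1M+\frac1{s^2}\Big),\qquad s=a+b+1 .
\]
Then $\|\mathsf X\|\leq C\eps$ and
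\[
\Big|\log\det(1-\mathsf X\mathsf X^*)+\frac{\delta^2}{\pi^2}\log(M+1)\Big|\leq C\eps^2 .
\]
\end{lemma}

\begin{proof}
Identify $\mathsf X$ with a piecewise constant kernel on $L^2(1,M+1)$. Let $\mathcal H$ and $\mathcal E$ have the kernels $1/(x+y)$ and $1/M+1/(xy)$. Then $\|\mathcal H\|\leq\pi$, and $\mathcal E$ has trace norm at most $2$. With $\beta:=-\pi^{-1}\sin\delta$ we have the pointwise bounds
\[
|\mathsf X-\beta\mathcal H|\leq C\eps\,\mathcal E,\qquad|\mathsf X|\leq C\eps\,\mathcal H .
\]
The second bounds the norm of $\mathsf X$. Replacing one factor at a time, we also get
\[
\big|\tr(\mathsf X\mathsf X^*)^p-\beta^{2p}\tr\mathcal H^{2p}\big|\leq2p\,(C\eps)^{2p}\tr(\mathcal E\mathcal H^{2p-1})\leq4p\,(C\pi\eps)^{2p}.
\]

The substitution $x=e^y$ turns $\mathcal H$ into convolution with $\varphi(y)=1/(2\cosh(y/2))$ on an interval of length $T=\log(M+1)$. Hence
\[
\tr\mathcal H^m=\int_{\mathbb R^{m-1}}(T-\ell)_+\,\varphi(y_1)\cdots\varphi(y_{m-1})\,\varphi(y_1+\dots+y_{m-1})\,\rd y ,
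\]
where $\ell\leq\sum|y_i|$ is the diameter of the set of partial sums $0,y_1,y_1+y_2,\dots$. Since $\int\varphi(y)e^{\ri\omega y}\rd y=\pi/\cosh\pi\omega$, it follows that
\[
\tr\mathcal H^m=\frac T{2\pi}\int_{\mathbb R}\Big(\frac\pi{\cosh\pi\omega}\Big)^m\rd\omega+O(m\pi^m).
\]
Summing the series of the logarithm gives
\[
\log\det(1-\mathsf X\mathsf X^*)=\frac T{2\pi^2}\int_{\mathbb R}\log\Big(1-\frac{\sin^2\delta}{\cosh^2y}\Big)\rd y+O(\eps^2).
\]
The integral vanishes at $\delta=0$. Its derivative in $\delta$ is
\[
-\int_{\mathbb R}\frac{2\sin2\delta}{\cosh2y+\cos2\delta}\,\rd y=-4\delta ,
\]
so the integral equals $-2\delta^2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} I.~Affleck and A.~W.~W. Ludwig, The Fermi edge singularity and boundary condition changing operators, \emph{J. Phys. A} 27 (1994), 5375--5392.
\bibitem{A1} P.~W. Anderson, Infrared catastrophe in Fermi gases with local scattering potentials, \emph{Phys. Rev. Lett.} 18 (1967), 1049--1051.
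\bibitem{A2} P.~W. Anderson, Ground state of a magnetic impurity in a metal, \emph{Phys. Rev.} 164 (1967), 352--359.
\bibitem{B} C.~Bennewitz, A proof of the local Borg--Marchenko theorem, \emph{Comm. Math. Phys.} 218 (2001), 131--132.
\bibitem{FP} R.~L. Frank and A.~Pushnitski, The spectral density of a product of spectral projections, \emph{J. Funct. Anal.} 268 (2015), 3867--3894.
\bibitem{G} M.~Gebert, The asymptotics of an eigenfunction-correlation determinant for Dirac-$\delta$ perturbations, \emph{J. Math. Phys.} 56 (2015), 072110.
\bibitem{GKM} M.~Gebert, H.~K\"uttler, and P.~M\"uller, Anderson's orthogonality catastrophe, \emph{Comm. Math. Phys.} 329 (2014), 979--998.
\bibitem{GKMO} M.~Gebert, H.~K\"uttler, P.~M\"uller, and P.~Otte, The exponent in the orthogonality catastrophe for Fermi gases, \emph{J. Spectr. Theory} 6 (2016), 643--683.
\bibitem{HS} M.~Handrek and H.~Siedentop, The ground state energy of heavy atoms: the leading correction, \emph{Comm. Math. Phys.} 339 (2015), 589--617; arXiv:1411.5811.
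\bibitem{K} M.~Kac, Toeplitz matrices, translation kernels and a related problem in probability theory, \emph{Duke Math. J.} 21 (1954), 501--509.
\bibitem{KnOS} H.~K. Kn\"orr, P.~Otte, and W.~Spitzer, Anderson's orthogonality catastrophe in one dimension induced by a magnetic field, \emph{J. Phys. A} 48 (2015), 325202.
\bibitem{KuOS} H.~K\"uttler, P.~Otte, and W.~Spitzer, Anderson's orthogonality catastrophe for one-dimensional systems, \emph{Ann. Henri Poincar\'e} 15 (2014), 1655--1696.
\bibitem{LM} E.~Lieb and D.~Mattis, Theory of ferromagnetism and the ordering of electronic energy levels, \emph{Phys. Rev.} 125 (1962), 164--172.
\bibitem{M} G.~D. Mahan, Excitons in metals: infinite hole mass, \emph{Phys. Rev.} 163 (1967), 612--617.
\bibitem{ND} P.~Nozi\`eres and C.~T. De Dominicis, Singularities in the X-ray absorption and emission of metals. III. One-body theory exact solution, \emph{Phys. Rev.} 178 (1969), 1097--1107.
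\bibitem{OT} K.~Ohtaka and Y.~Tanabe, Theory of the soft-x-ray edge problem in simple metals: historical survey and recent developments, \emph{Rev. Mod. Phys.} 62 (1990), 929--991.
\bibitem{SW} H.~Siedentop and R.~Weikard, On the leading energy correction for the statistical model of the atom: interacting case, \emph{Comm. Math. Phys.} 112 (1987), 471--490.
\bibitem{W} G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
\end{thebibliography}

\end{document}
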